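\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mmu}{\bm{\mu}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ord}{ord}

\title{Moduli of $G$-covers of curves: ghosts and pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite group and $\Rb_{g,G}$ the moduli space of curves with a $G$-cover. We prove that pluricanonical forms extend from the smooth locus of $\Rb_{g,G}$ to a desingularization for all $g\geq4$ if and only if the locus $J_{g,G}$ of junior ghosts is empty for all $g$. We also determine the groups with this property. They include $S_4$, $A_4$ and the quaternion group. For every other group, and in particular for every non-solvable one, extension fails in all large genera.
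\end{abstract}

\maketitle

\section{Introduction}

To show that $\Mb_g$ is of general type in large genus, Harris and Mumford \cite{HM} first proved that its singularities impose no conditions on pluricanonical forms when $g\geq 4$. We say that \emph{pluricanonical forms extend} on a normal complex projective variety if every pluricanonical form on its smooth locus is regular on a desingularization. Ludwig \cite{Lud} established this property for spin curves, and Farkas and Ludwig \cite{FL} for Prym curves.

For higher levels there is a new obstacle: automorphisms of a stacky curve that are trivial on the coarse curve, called ghosts. Chiodo and Farkas \cite{CF} showed that junior ghosts are absent in level $\ell$ exactly for $\ell=1,2,3,4,6$. They proved extension for these levels and left the others open. Galeotti \cite{Gal1} studied the space $\Rb_{g,G}$ of curves with a $G$-cover, not necessarily connected, for a finite group $G$. He introduced the locus $J_{g,G}$ of covers with a junior ghost and showed that it is empty for $G=S_3$. In \cite{Gal2} he treated extension for $S_3$ and for abelian groups with empty $J$-locus.

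Here we consider all finite groups. Call $G$ \emph{senior} if $J_{g,G}$ is empty for every $g\geq2$. Theorems \ref{teo_ext} and \ref{teo_fail} give the following.

\begin{teoA}
Let $G$ be a finite group and $g_0=64\max(6251,2|G|)$. The following are equivalent:
\begin{enumerate}
\item $G$ is senior;
\item $J_{g,G}$ is empty for some $g\geq g_0$;
\item pluricanonical forms extend on $\Rb_{g,G}$ for every $g\geq4$;
\item pluricanonical forms extend on $\Rb_{g,G}$ for some $g\geq g_0$.
\end{enumerate}
\end{teoA}

The second result describes the senior groups. A \emph{quarter diagram} (Definition \ref{def_diag}) is a graph with two or three edges, decorated by elements of $G$, which encodes a ghost of type $\frac14(1,1)$ or $\frac14(1,1,1)$.

\begin{teoB}
A finite group $G$ is senior if and only if it is of one of the following types.
\begin{enumerate}
\item[(a)] $G$ is abelian of exponent $6$, or has an elementary abelian $3$-subgroup of index at most $2$.
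\item[(b)] $G=N\rtimes S_3$, where $N$ is a non-zero direct sum of copies of the natural module $\mathbb F_2^2$.
\item[(c)] $G$ has a normal Sylow $2$-subgroup $N$ of index $1$ or $3$, no element of order $8$ or $12$, and no quarter diagram.
\end{enumerate}
\end{teoB}

For example, $S_n$, $A_n$ and the dihedral group of order $2n$ are senior exactly when $n\leq4$. An abelian group is senior exactly when its exponent is $1,2,3,4$ or $6$. The last condition in (c) is a finite test inside $G$, and no finite list of forbidden subgroups can replace it (Remark \ref{rmk_quarter}). We make no claim that $g_0$ is close to optimal.

The main difficulty in proving extension comes from elliptic tails. For non-abelian $G$ they create more non-canonical singularities than are listed in \cite[\S5]{Gal1}, already for $S_3$ (see \S\ref{sec_ex}). We therefore do not use that description. Instead we show that every global form vanishes along the divisors of elliptic tails to an order governed by the monodromy of the tail, and that for senior groups this order always suffices. Compensating non-canonical singularities by boundary vanishing is an idea found in the work of Chen, Costantini and M\"oller \cite{CCM}. For the converse we combine the uniruledness of base loci, due to Takayama and to Boucksom, Broustet and Pacienza \cite{BBP}, with a bound on uniruled subvarieties of $\Mb_g$ from a recent preprint of Farkas \cite{Far}. These two results are used only in \S\ref{sec_fail}.

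Section \ref{sec_mod} sets up the local theory and Section \ref{sec_graph} proves Theorem B. Section \ref{sec_tail} studies elliptic tails and Section \ref{sec_ext} proves Theorem A.

\section{Moduli of curves with a $G$-cover}\label{sec_mod}

We work over $\mathbb C$. We write $Z(z)$ for the centralizer of $z$ in $G$, and $H'$ for the derived subgroup of a group $H$. Standard facts on solvable groups, fusion and coprime action can be found in \cite{Gor}.

\subsection{Monodromy and ghosts}
Let $\Sigma$ be a closed oriented surface of genus $g$. Its mapping class group acts on the conjugacy classes $[\rho]$ of homomorphisms $\rho\colon\pi_1(\Sigma)\to G$, and this action defines a finite cover of $\M_g$. The space $\Rb_{g,G}$ is the normalization of $\Mb_g$ in that cover. It is projective and has quotient singularities \cite{ACV}. Let $\pi\colon\Rb_{g,G}\to\Mb_g$ be the projection.

A point over a stable curve $C$ is represented by some $\rho$ together with the vanishing cycles $\gamma_e\subset\Sigma$ of the nodes $e$ of $C$. Let $T_e$ be the Dehn twist about $\gamma_e$, let $r_e=\ord\rho(\gamma_e)$, and let $t_e$ be the coordinate on $\Def(C)$ smoothing $e$. The deformation space of the cover is obtained from $\Def(C)$ by extracting the roots $t_e^{1/r_e}$. Its ghost automorphisms multiply these roots by $\exp(2\pi i a_e/r_e)$, where $a=(a_e)$ runs through the lattice
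\[
\Lambda=\Bigl\{a\ \Big|\ T^a:=\prod T_e^{a_e}\text{ fixes }[\rho]\Bigr\}.
\]
Let $n_e$ be the least positive integer such that $T_e^{n_e}$ fixes $[\rho]$. It divides $r_e$. The quotient by the ghost quasireflections has coordinates $t_e^{1/n_e}$. By definition \cite{Gal1}, the point lies in $J_{g,G}$ if some ghost is junior on this quotient, that is, if
\begin{equation}\label{eq_J}
0<\sum a_e/n_e<1\quad\text{for some }a\in\Lambda\text{ with all }a_e\geq0.
\end{equation}

\subsection{Degenerations and age}
In the rest of this section $g\geq4$. Consider a holomorphic disc in $\Rb_{g,G}$, with coordinate $u$, whose points $u\neq0$ lie over smooth curves without automorphisms. Let $C$ be the stable curve at $u=0$. After a base change $u=\tilde u^d$ the disc maps to $\Def(C)$, and the rotation $\tilde u\mapsto e^{2\pi i/d}\tilde u$ corresponds to some $\sigma\in\Aut(C)$. Put
\[
s_e=\ord_u(t_e)\in\mathbb Q_{>0}.
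\]
The monodromy $f$ around the origin fixes $[\rho]$. Composing the disc with $u\mapsto u^m$ replaces $(\sigma,s,f)$ by $(\sigma^m,ms,f^m)$.

An elliptic tail, smooth or nodal, corresponds to a one-holed torus in $\Sigma$. If $\sigma$ is the identity outside the elliptic tails, then $f=\prod T_e^{s_e}$, and $s_e$ is an integer unless $e$ attaches a tail. At a tail, $T_e^{s_e}$ denotes the fractional twist supported on the one-holed torus, which rotates it by $\exp(2\pi is_e)$. In particular the half twist $T_e^{1/2}$ induces the elliptic involution.

We measure ages on the logarithmic tangent space $W=H^0(C,\omega_C^{2})^\vee$. If $\sigma$ has eigenvalues $\exp(2\pi i\alpha_j)$ on $W$, with \emph{exponents} $0\leq\alpha_j<1$, then $\age\sigma=\sum\alpha_j$. The next lemma is a logarithmic variant of the analysis in \cite[\S1]{HM}.

\begin{lemma}\label{lem_age}
Suppose $\age\sigma<1$. If $C$ is smooth, then $\sigma=1$. In general one of the following holds:
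\begin{enumerate}
\item[(i)] $\age\sigma=0$ and $\sigma$ is a product of involutions of elliptic tails;
\item[(ii)] $\age\sigma=1-1/m$ and $\age\sigma^m=0$, for some $m\geq2$;
\item[(iii)] $\age\sigma=1/3$ and $\sigma$ is the product of an automorphism of order $3$ or $6$ of a smooth elliptic tail and involutions of other tails.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[p.~28]{HM}, a non-trivial automorphism of age less than $1$ of a smooth curve of genus at least $2$ is an involution, and the genus is $2$ or $3$. This gives the first claim.

The space $W$ is the sum of the permutation representation on the nodes and of the spaces $W_v=H^1(C_v,T(-D_v))$. Here the $C_v$ are the normalized components and $D_v$ is the set of preimages of nodes on $C_v$. A cycle of $m$ spaces of dimension $d$ contributes at least $d(m-1)/2$ to the age. So all nodes are fixed, except for at most one exchanged pair.

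Suppose that $\sigma$ moves a component with $W_v\neq0$. Then $\dim W_v=1$ and all nodes are fixed. Hence $C$ is the union of that component and its image, and $g\leq3$, a contradiction.

Suppose that $\sigma$ preserves $C_v$ and has order at least $3$ on it. Then $C_v$ has genus at most $1$, and we use the exact sequence
\[
0\to H^0(T)\to\bigoplus_{p\in D_v}T_p\to W_v\to H^1(T)\to0.
\]
Orbits in $D_v$ have length $1$, $2$ or $4$. An orbit of length $4$ needs an exchanged pair of nodes and also gives the eigenvalue $-1$ on $W_v$, so there is none. Hence $C_v$ is elliptic and $\sigma$ is a rotation by a root of unity $\zeta$ of order $3$, $4$ or $6$. The eigenvalues on $W_v$ are $\zeta^2$ and $|D_v|-1$ numbers $\pm\zeta$. In orders $3$ and $6$ we must have $|D_v|=1$, since otherwise both $\zeta^2$ and $\zeta^4$ occur.

Thus the non-zero exponents of each summand form one of the lists $(\frac12)$, $(\frac13)$, $(\frac23)$, $(\frac14,\frac12)$, and thirds come only from tails. On $W$ the only further possibilities are $(\frac13,\frac13)$ and $(\frac13,\frac12)$. All these lists except $(\frac13)$ satisfy (ii).

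Finally let $\age\sigma=0$. All nodes are fixed, hence all components are preserved. If $\sigma$ is non-trivial on $C_v$ but trivial on $W_v$, then $(g(C_v),|D_v|)$ is $(0,3)$, $(1,1)$, $(0,4)$ or $(1,2)$. The first two cases are involutions of tails. In the last two, $\sigma$ moves every point of $D_v$, so these points are glued in pairs and $g=2$. This proves (i), and (iii) follows.
\end{proof}

\subsection{Orders of a pluricanonical form}
Let $X$ be a component of $\Rb_{g,G}$ and $\eta\neq0$ a $q$-canonical form on its smooth locus. View $\eta$ as a section of the $q$th power of the log canonical bundle $\pi^*(13\lambda-\delta)$. Write $\pi^*\delta=\sum\delta_D$, where $\delta_D$ is supported on the boundary divisor $D$. Then
\begin{equation}\label{eq_div}
\tfrac1q\operatorname{div}(\eta)=M+\sum w_D\delta_D,
\end{equation}
with $M$ effective and without boundary components. For a node $e$ we write $w_e$ for the coefficient of the divisor $t_e=0$. Thus $\eta$ vanishes there like $t_e^{qw_e}$.

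At a general point this divisor has local equation $t_e^\nu$, where $T_e^\nu$ is the smallest twist fixing $[\rho]$, half twists being allowed at a tail. Regularity of $\eta$ means $\nu w_e\geq1$. Therefore
\begin{equation}\label{eq_w}
w_e\geq1/n_e,\qquad\text{and }w_e\geq2\text{ if $e$ attaches a tail and }T_e^{1/2}\text{ fixes }[\rho].
\end{equation}

\begin{prop}\label{prop_crit}
The form $\eta$ extends to a desingularization of $X$ if every disc in $X$ with $C$ singular satisfies
\begin{equation}\label{eq_main}
\age\sigma+\sum s_ew_e\geq1.
\end{equation}
\end{prop}

\begin{proof}
Let $u=0$ be a divisor on the desingularization, near one of its general points, and make the base change $u=\tilde u^d$. Choose a basis $\theta_j$ of logarithmic $1$-forms on $\Def(C)$ consisting of eigenvectors of $\sigma$, with exponents $\alpha_j$. The logarithmic forms along $\tilde u=0$ have a basis invariant under rotation, so the pullback of $\theta_j$ is divisible by $u^{\alpha_j}$.

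Now $\eta$ is a holomorphic multiple of $(\prod t_e^{w_e}\bigwedge\theta_j)^q$. Its order in $u$ as a logarithmic form is therefore at least $q(\age\sigma+\sum s_ew_e)$, and order $q$ means regularity. If $C$ is smooth, then $\age\sigma\geq1$ or $\sigma=1$. In the latter case no base change is needed, and $\eta$ is the pullback of a regular form on $\Def(C)$.
\end{proof}

\section{Dual graphs and senior groups}\label{sec_graph}

We translate condition \eqref{eq_J} into group theory and then solve it.

\subsection{Diagrams}
Cut $\Sigma$ along a multicurve into pieces $\Sigma_v$, with monodromy groups $H_v$. An oriented edge $e$ of the dual graph, from $v$ to $v'$, has a boundary monodromy $h_e\in H_v$ and a gluing element $\tau_e\in G$. The twist $T^b$ does not change the cover on the pieces and, with suitable orientations, replaces $\tau_e$ by $h_e^{b_e}\tau_e$. So $T^b$ fixes $[\rho]$ if and only if there are elements $u_v$ centralizing $H_v$ with
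\begin{equation}\label{eq_u}
\tau_eu_{v'}\tau_e^{-1}=u_vh_e^{b_e}\quad\text{for all }e.
\end{equation}

\begin{defin}\label{def_diag}
A \emph{diagram} in $G$ is a connected graph with at least one edge, with an element $z_v\in G$ at each vertex and an integer $a_e\geq1$ on each edge. Each oriented edge $e$ from $v$ to $v'$ carries a \emph{label} $h_e\in Z(z_v)$ and an element $\tau_e\in G$. We require:
\begin{enumerate}
\item the opposite edge has $\tau_{\bar e}=\tau_e^{-1}$ and $h_{\bar e}=\tau_e^{-1}h_e^{-1}\tau_e$;
\item the product of the labels of the edges leaving $v$ lies in $Z(z_v)'$;
\item $\tau_ez_{v'}\tau_e^{-1}=z_vh_e^{a_e}$.
\end{enumerate}
Put $r_e=\ord h_e$. Let $\Lambda$ be the set of $b$ for which \eqref{eq_u} is solvable with $H_v=Z(z_v)$. Let $n_e$ be the least positive multiple of the $e$th basis vector lying in $\Lambda$. The diagram is \emph{junior} if its age $\sum a_e/n_e$ is less than $1$. It is a \emph{quarter diagram} if it has two or three edges, all with $a_e=1$ and $n_e=r_e=4$.
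\end{defin}

\begin{prop}\label{prop_diag}
Every point of $J_{g,G}$ gives a junior diagram. Conversely, take a junior diagram and genera $g_v\geq2|G|$. Then every stable curve with this dual graph and these genera lies under a point of the $J$-locus with $H_v=Z(z_v)$.
\end{prop}

\begin{proof}
Take $a$ as in \eqref{eq_J}, keep only the curves with $a_e>0$, and let $(z_v)$ solve \eqref{eq_u} for $b=a$. This is a diagram. Enlarging $H_v$ to $Z(z_v)$ can only increase the $n_e$, so it is junior.

Conversely, use $|G|$ handles of $\Sigma_v$ to generate $Z(z_v)$. Use the others to write the product of the labels as a product of commutators. Gluing by the $\tau_e$ gives a cover with the same lattice $\Lambda$ as the diagram.
\end{proof}

Homomorphisms send diagrams to diagrams. For a homomorphism $\chi$ to an abelian group, $(\chi(h_e))$ is a cycle of the graph and $(a_e\chi(h_e))$ is a coboundary. Cycles are orthogonal to coboundaries, so
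\begin{equation}\label{eq_orth}
\sum a_e\,\chi(h_e)\chi'(h_e)=0\quad\text{for all homomorphisms }\chi,\chi'\colon G\to\Z/p.
\end{equation}

\subsection{Obstructions to seniority}

\begin{lemma}\label{lem_obs}
If one of the following conditions fails, then $G$ has a junior diagram with at most four edges and with a vertex $z_v=1$.
\begin{enumerate}
\item[(O1)] All elements have order $1,2,3,4$ or $6$.
\item[(O2)] If $x$ has order $3$, then $x\notin Z(x)'$.
\item[(O3)] If $c$ has order $2$, then $Z(c)'$ is a $2$-group.
\item[(O4)] If $x$ has order $3$, then $Z(x)'$ is a $3$-group.
\item[(O5)] There are no $z,y$ with $\langle z,yzy^{-1}\rangle\cong\mmu_r^2$, $r\in\{3,4\}$, and $(yzy^{-1})(y^{-1}zy)=z^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We name vertices by their elements $z_v$, and take $\tau_e=1$ and $a_e=1$ unless stated otherwise. At the vertex $1$ any solution of \eqref{eq_u} is central, so it can be normalized to $u_v=1$. It follows that $n_e=r_e$ for every non-separating edge. Consider the first condition that fails.

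(O1) This is the cyclic case of \cite{CF}. The group contains $\Z/\ell$ with $\ell\geq5$ odd, $\ell=8$ or $\ell=12$. Join the identity to a second vertex by parallel edges as follows.
\[
\begin{array}{c|c|c|c}
\ell&\text{labels}&a&\text{age}\\\hline
\text{odd}&(1,1,-2)&(1,1,(\ell-1)/2)&(\ell+3)/(2\ell)\\
8&(1,5,2)&(2,2,1)&3/4\\
12&(1,7,2,2)&(2,2,1,1)&2/3
\end{array}
\]

(O2) Join $1$ to $x$ by two edges labelled $x$. The age is $2/3$.

(O3) Take $x\in Z(c)'$ of order $3$. Join $1$ to $xc$ by two edges labelled $xc$, and $xc$ to $c$ by an edge labelled $x^{-1}$. By (O2), $x$ does not centralize $Z(c)$, so the last edge has $n_e=3$. The age is $2/3$.

(O4) Take $c\in Z(x)'$ of order $2$. The triangle $1\to xc\to x^2\to1$ with labels $xc,xc,x$ has age $2/3$.

(O5) The relation implies $z\in G'$. Join $1$ to $z$ by an edge labelled $z$. Add a loop at $z$ with $\tau_e=y$ and label $z^{-1}yzy^{-1}$. No non-trivial power of $z$ commutes with $y$, so both edges have $n_e=r$. The age is $2/r$.
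\end{proof}

\begin{prop}\label{prop_nec}
A senior group is of type (a), (b) or (c).
\end{prop}

\begin{proof}
Conditions (O1)--(O5) hold. By (O1) and Burnside's theorem, $G$ is a solvable $\{2,3\}$-group. A Sylow $3$-subgroup $P$ is elementary abelian, since a non-trivial central element of $P$ lying in $P'$ would violate (O2).

Let $N$ be the largest normal $2$-subgroup. The largest normal $3$-subgroup of $G/N$ contains its own centralizer, so it equals $PN/N$. By the Frattini argument $G=N\cdot N_G(P)$. Write $N_G(P)=P\rtimes Q$.

For $1\neq x\in P$, (O4) gives $[C_N(x),P]\subset N\cap Z(x)'=1$. If $P$ is not cyclic, the groups $C_N(x)$ generate $N$, so $P$ centralizes $N$.

Suppose $[P,Q]=1$. Then $G=N\rtimes P$. If $|P|\leq3$ we are in type (c), because quarter diagrams are junior. Otherwise $G=N\times P$ has no element of order $12$, and we are in type (a).

Suppose $P_1=[P,Q]\neq1$, and let $c$ be a central involution of $Q$. By (O3), $[C_P(c),Q]=1$, so $c$ inverts $P_1$. For any involution $c'\in Q$, (O3) gives $[C_{P_1}(c'),c]=1$, so $c'$ inverts $P_1$ too. Hence $c$ is the only involution of $Q$. An element $y\in Q$ of order $4$, together with any $1\neq z\in P_1$, would violate (O5). Thus $|Q|=2$, and $N\cap N_G(P)=1$.

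If $N=1$ we are in type (a). Otherwise $P=\langle y\rangle$ has order $3$ and acts on $N$ without fixed points, and $G=N\rtimes S_3$. For $z\in N$ we then have $zz^yz^{y^2}=zz^{y^2}z^y=1$, so these three conjugates commute. By (O5), $N$ has exponent $2$. An $\mathbb F_2S_3$-module without $P$-fixed vectors is a sum of natural modules, so we are in type (b).
\end{proof}

\subsection{The classification}
We record some properties of the three types.
\begin{enumerate}
\item[(F1)] Every element of order $6$ survives under some homomorphism $G\to\Z/3$. In type (b) there are no such elements.
\item[(F2)] In types (b) and (c), $Z(z)$ is abelian for every $z\notin N$.
\item[(F3)] In type (c), for $z\notin N$, the group $Z(z)$ has no element of order $4$, and distinct elements of $Z(z)$ are not conjugate in $G$.
\end{enumerate}
The first is immediate. In type (b) we have $Z(z)=C_N(z)\langle z\rangle$. In type (c), let $P\subset\langle z\rangle$ have order $3$. Then $C_N(P)$ has exponent at most $2$, so $Z(z)=N_G(P)=C_N(P)\times P$. Burnside's fusion lemma gives the last claim.

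\begin{lemma}\label{lem_double}
A quarter diagram with no label in $G'$ consists of two vertices joined by two edges, and its labels have squares in $G'$.
\end{lemma}

\begin{proof}
In $G/G'$ the labels form a nowhere vanishing cycle which is also a coboundary. So there is no loop and no separating edge. The graph is a double edge, a triple edge or a triangle. With suitable orientations all labels have the same image $\bar h$ in $G/G'$, and $\bar h^k=1$, where $k$ is the number of edges. Hence $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Propositions \ref{prop_diag} and \ref{prop_nec}, it remains to exclude a junior diagram in a group of type (a), (b) or (c). In the first two steps we use only $\sum a_e/r_e<1$. There we subdivide the edges so that all $a_e=1$, which leaves at most five edges.

\emph{Step 1. Every $\chi\colon G\to\Z/3$ kills all labels.}
Suppose that $E_\chi=\{e\mid\chi(h_e)\neq0\}$ is not empty. By \eqref{eq_orth} it has three edges. It supports a cycle and contains no loop, so it is a triangle or a triple edge. It contributes at least $1/2$ to $\sum1/r_e$, so all other labels have order at least $3$. We show that the labels in $E_\chi$ have order $3$, which contradicts $\sum1/r_e<1$.

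In type (c) the other labels have order $4$. By (F3), a vertex with $\chi(z_v)\neq0$ meets only edges of $E_\chi$. A triangle has two such vertices. By (F2), after conjugating, its three labels equal one element $h$. At the third vertex $z_v$ is then conjugate to $z_vh^3$, and (F3) applied to $Z(h)$ gives $h^3=1$. A triple edge has at least one such vertex $v$. The three elements $z_vh_e$ are conjugate, hence equal. So the labels coincide and have product $1$.

In type (a), let $E_{\chi'}\neq E_\chi$ be another non-empty set of this kind. The two sets meet, and by \eqref{eq_orth} they share two edges. Their remaining edges are then parallel. This is impossible, because the support of a coboundary is closed under passing to parallel edges. By (F1) the labels outside $E_\chi$ therefore have order $3$. For any $\psi\colon G\to\Z/2$, the cycle and coboundary $(\psi(h_e))$ is supported on $E_\chi$ and is constant there. By \eqref{eq_orth} it vanishes. So no label has order $6$.

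\emph{Step 2. All labels have order $2$ or $4$.}
Step 1 excludes order $6$. A label of order $3$ can occur only in type (b) or in a non-abelian group of type (a). In both cases some homomorphism $G\to S_3$ sends it to a $3$-cycle.

In the image diagram, consider the vertices where $z_v$ is a $3$-cycle. The labels leaving such a vertex are powers $z_v^j$, and the exponents add up to $0$ modulo $3$. An edge labelled by a $3$-cycle contributes $-1$ to the total if one of its ends is $1$, and $1+1$ otherwise. So the number of such edges is a positive multiple of $3$, and $\sum1/r_e\geq1$.

\emph{Step 3.}
Return to the undivided diagram. It has at least two edges, since $a\in\Lambda$. So some edge has $(a_e,n_e)=(1,4)$. If it were the only one, the remaining edge would have $a_e/n_e=1/2$, and $2a\in\Lambda$ would contradict $n_e=4$. It follows that we have a quarter diagram. This is excluded in types (a) and (c).

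In type (b) the labels map to transpositions, so Lemma \ref{lem_double} applies. At one of the two vertices $z_v$ maps to a transposition. By (F2) the labels there are $h$ and $h^{-1}$. Thus $z_vh$ and $z_vh^{-1}$ are conjugate elements of $C_N(z_v)$. An $S_3$-orbit in $N$ contains at most one vector fixed by a given transposition. So $h^2=1$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk_quarter}
By Lemma \ref{lem_double}, there is no quarter diagram unless some element of order $4$ has its square in $G'$. This covers $A_4$ and the abelian groups of exponent $4$. In the dihedral and quaternion groups of order $8$, a quarter diagram would have one central vertex and one vertex with centralizer $\mmu_4$. The two labels at the latter would be both equal and inverse. So these groups are senior.

On the other hand, let $G_n$ be generated by $z,x_1,y_1,\dots,x_n,y_n$, subject to the relations that all squares are central of order at most $2$, that $z$ is central, and that $z^2=\prod[x_i,y_i]$. Two edges labelled $z$ from $1$ to $z$ form a quarter diagram. An element of order $4$ with square in $G_n'$ equals $z$ modulo the Frattini subgroup. Since $\sum x_i\wedge y_i$ is non-degenerate, a subgroup containing such an element and having $z^2$ in its derived subgroup is all of $G_n$. Thus the $G_n$ are infinitely many minimal non-senior groups.
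\end{rmk}

\section{Elliptic tails}\label{sec_tail}

For an elliptic tail, let $\alpha,\beta\in G$ be the monodromies of standard generators of the one-holed torus. Put $H=\langle\alpha,\beta\rangle$, and let $h=\alpha\beta\alpha^{-1}\beta^{-1}$ be the boundary monodromy. The half twist sends $(\alpha,\beta)$ to the conjugate of $(\alpha^{-1},\beta^{-1})$ by $\alpha\beta$. The full twist is conjugation by $h$.

\subsection{A non-canonical singularity}\label{sec_ex}
Take $G=S_3$ and a general chain $C_1\cup C_2\cup C_3$ of genera $1,1,g-2$, with $g\geq4$. Choose monodromy groups $S_3,\mmu_3,S_3$, with $\alpha,\beta$ distinct transpositions on $C_1$. Both nodes have monodromy of order $3$. By \eqref{eq_u}, $n_1=n_2=3$ and $T_1T_2^{-1}$ fixes $[\rho]$. So the ghost group has type $\frac13(1,2)$, which is not junior.

However $\alpha\beta=h^{-1}$, so $T_1^{1/2}$ acts on $\rho$ as $T_1^{-1}$. Hence $T_1^{i/2}T_2^j$ fixes $[\rho]$ exactly when $i\equiv j$ modulo $3$. The transverse singularity is therefore $\frac13(1,1)$, which is not canonical, although $\Aut(C)=\mmu_2$. Thus the non-canonical locus is larger than stated in \cite[Theorem 5.2.1]{Gal1}. The emptiness of $J_{g,S_3}$ is confirmed by Theorem B.

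\subsection{Forced vanishing}
Fix a form $\eta$ as in \eqref{eq_div}, and let $w$ be its coefficient at the node attaching the tail. Let $\mathcal O$ be the orbit of $(\alpha,\beta)$ under the mapping class group of the one-holed torus. This group is generated by the moves $\alpha\mapsto\alpha\beta$ and $\beta\mapsto\beta\alpha$. Let $\mathsf m$ be the mean of $1/\ord\alpha$ over $\mathcal O$.

\begin{prop}\label{prop_tail}
For every finite group $G$ we have $w\geq12\mathsf m-2$.
\end{prop}

\begin{proof}
Let $D$ be the boundary divisor of the tail. Attaching a varying elliptic tail to a fixed general pointed curve of genus $g-1$ gives a curve in $\Mb_g$. Let $B\subset D$ be the component of its preimage determined by $\rho$. Such curves cover $D$, so $M\cdot B\geq0$. Normalize degrees so that $\lambda\cdot B=1$. As for the pencil of plane cubics, $\delta_0\cdot B=12$ and $\delta_D\cdot B=\delta_1\cdot B=-1$.

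A cusp of $B$ with vanishing monodromy $\alpha$ lies on a divisor with coefficient at least $1/\ord\alpha$, by \eqref{eq_w}. Its share of $\delta_0\cdot B$ is the proportion of the sheets of $B$ over the $j$-line which meet at it. The mapping class group of the one-holed torus is transitive both on the sheets and on $\mathcal O$. So the mean of $1/\ord\alpha$ over the sheets is $\mathsf m$. Intersecting \eqref{eq_div} with $B$ gives $13-11\geq-w+12\mathsf m$.
\end{proof}

Given a surjection $H\to\Z/p$, the proportion of pairs in $\mathcal O$ with $\alpha$ in the kernel is $1/(p+1)$. Using this we obtain the following lower bounds.
\begin{equation}\label{eq_table}
\begin{array}{l|c|c}
&\mathsf m&w\\\hline
\text{all elements of $H$ have order at most }4&1/4&1\\
\text{all elements of $H$ have order at most }3&1/3&2\\
H\text{ has order $3$, or exponent at most }2&1/2&4\\
\text{type (b), and $H$ maps onto }\mmu_3\subset S_3&3/8&5/2\\
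\text{type (b), and $H$ maps onto }S_3&5/18&4/3
\end{array}
\end{equation}
In the fourth line, $\alpha$ has order $3$ for three quarters of the pairs and order at most $2$ otherwise. In the fifth, it has order $3$ for one third of the pairs and order at most $4$ otherwise.

\subsection{Tails with a symmetry of order three}
The table does not cover tails whose monodromy group has elements of order $6$. For these we need a fact about groups of exponent $4$.

\begin{lemma}\label{lem_exp4}
Let $Q$ be a two-generator group of exponent dividing $4$, with lower central series $Q_i$. Let $y$ be an automorphism of order $3$ which fixes no element of order $4$ and no non-trivial element of $Q/Q_2$. Then $y$ fixes no non-trivial element of $Q_3$.
\end{lemma}

\begin{proof}
An $n$-generator group of exponent $4$ has class at most $3n-1$ \cite{Wri}. So $Q_6=1$ and $Q_3$ is abelian. Let $x_1,x_2$ be generators, $\Phi$ the Frattini subgroup, and $c=[x_2,x_1]$, where $[a,b]=a^{-1}b^{-1}ab$. Collecting $(x_1x_2)^4$ in the metabelian group $Q/Q_5$ gives
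\[
1\equiv c^6\,[c,x_1]^4\,[c,x_2]^{14}\,[c,x_1,x_1]\,[c,x_1,x_2]^{11}\,[c,x_2,x_2]^{11}\pmod{Q_5}.
\]
Reading this modulo $Q_3$ and then modulo $Q_4$ gives $c^2\in Q_4$. Hence $Q_i^2\subset Q_{i+2}$ for $i\geq2$, $[Q_i,\Phi]\subset Q_{i+2}$ for $i\geq1$, and $\Phi'\subset Q_4$. Moreover
\[
c^2\equiv[c,x_1,x_1][c,x_1,x_2][c,x_2,x_2]\pmod{Q_5}.
\]

The module $Q_3/Q_4$ is a quotient of $V=Q/\Phi$, so it has no non-zero fixed vector. The module $Q_4/Q_5$ is a quotient of $\operatorname{Sym}^2V$. By the last congruence its fixed part is generated by $c^2$. The coset $cQ_3$ contains a fixed element, whose square is trivial and congruent to $c^2$ modulo $Q_5$. So $Q_4/Q_5$ has no non-zero fixed vector either. Since $Q_3^2$ is a quotient of $Q_3/Q_4$, it remains to prove $Q_5\subset Q_3^2$.

Work modulo $Q_3^2$, and take $x\in Q$ and $u\in\Phi$. As $\Phi$ is generated by involutions, $u^2\in Q_4$. Thus $(xu)^2=x^2n$ with $n\in[u,x]Q_4\subset Q_3$. Since $(xu)^4=1$, the element $x^2$ commutes with $n$, and hence with $[u,x]$. If $x,x'$ generate $Q$, the choices $u=[x',x]$ and $u=x'^2$ give generators of $Q_3/Q_4$. So $\Phi$ centralizes $Q_3$.

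The operators $X_i=[\,\cdot\,,x_i]$ on $Q_3$ therefore commute and have square zero, and $Q_5=Q_3X_1X_2$. Finally $[c,x_1]X_2\equiv[c,x_2]X_1$ modulo $Q_5$. So $X_1X_2$ kills both $[c,x_1]$ and $[c,x_2]$, and $Q_5=1$.
\end{proof}

\begin{prop}\label{prop_three}
Let $G$ be senior. If some $y\in G$ satisfies $y\alpha y^{-1}=\beta$ and $y\beta y^{-1}=(\alpha\beta)^{-1}$, then $w\geq1$.
\end{prop}

\begin{proof}
If $H$ is abelian then $h=1$, and \eqref{eq_w} applies. By \eqref{eq_table} we may thus assume that $H$ is non-abelian and has an element of order $6$. The hypothesis shows that every homomorphism $G\to\Z/2$ kills $H$, which excludes type (a). So $G$ has type (c), and $\alpha\notin N$.

As $y^3$ centralizes $H$, we may replace $y$ by $y^4$ and assume $y^3=1$. Then $(\alpha y)^3=1$. Neither $y$ nor $\alpha y$ is trivial, so both lie outside $N$. Therefore $p=\alpha y^{-1}\in N$, and $pp^yp^{y^2}=1$. The group $Q=\langle p,p^y\rangle$ satisfies the hypotheses of Lemma \ref{lem_exp4}. It is the derived subgroup of $\langle\alpha,y\rangle=Q\rtimes\langle y\rangle$. In this group $H$ is normal with cyclic quotient, so $H=Q\rtimes\langle y\rangle$.

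Since $H$ has an element of order $6$, the group $Q$ is not abelian. Its quotient by $Q_3[\Phi,y]$ is non-abelian of order $8$ and has an automorphism of order $3$, so it is quaternion. We obtain a surjection $H\to\operatorname{SL}_2(\mathbb F_3)$. By the lemma, $y$ fixes no non-trivial element of the kernel. So the surjection preserves the order of every element outside $Q$.

Among the pairs in $\mathcal O$ with $\alpha\notin Q$, the move $\beta\mapsto\beta\alpha$ shows that the distribution of $\alpha$ is unchanged if we also require $\beta\in Q$. For such pairs $\beta^2$ maps to $-1$. So the move $\alpha\mapsto\alpha\beta^2$ exchanges the orders $3$ and $6$. Therefore
\[
\mathsf m\geq\tfrac34\cdot\tfrac12\bigl(\tfrac13+\tfrac16\bigr)+\tfrac14\cdot\tfrac14=\tfrac14,
\]
and Proposition \ref{prop_tail} gives $w\geq1$.
\end{proof}

\section{Extension of pluricanonical forms}\label{sec_ext}

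\subsection{The senior case}

\begin{teo}\label{teo_ext}
If $G$ is senior and $g\geq4$, then pluricanonical forms extend on $\Rb_{g,G}$.
\end{teo}

\begin{proof}
We verify \eqref{eq_main} in the three cases of Lemma \ref{lem_age}, after a preliminary step.

\emph{Step 1. Tails with an involution.}
In cases (i) and (iii), call a tail \emph{flipped} if $\sigma$ acts on it as the involution. Its attaching node has $s_e\in\frac12+\Z$. Since $f$ fixes $[\rho]$, there is an $x\in G$ with
\begin{equation}\label{eq_flip}
x\alpha x^{-1}=\alpha^{-1},\qquad x\beta x^{-1}=\beta^{-1}\alpha^{k}.
\end{equation}
Here $k=0$ if the tail is smooth. If it has a node $e'$, we take for $\alpha$ the monodromy of the vanishing cycle, and $k=\pm s_{e'}$. By \eqref{eq_flip}, every homomorphism $G\to\Z/3$ kills $H$. By (F1) and \eqref{eq_table}, $w\geq1$. So a flipped tail contributes at least $1/2$ to $\sum s_ew_e$.

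\emph{Step 2. Case (i).}
Suppose $\sum s_ew_e<1$. If no tail is flipped, then $s\in\Lambda$ satisfies \eqref{eq_J}, which contradicts seniority. So exactly one tail is flipped. Call its attaching node $0$. Then $s_0=1/2$, $w_0<2$, and
\[
R:=\sum_{e\neq0}s_e/n_e<1-w_0/2\leq1/2.
\]
Also $R>0$, since otherwise $f=T_0^{1/2}$ and $w_0\geq2$ by \eqref{eq_w}.

Assume first that $H$ is not a $2$-group. By Step 1 and \eqref{eq_table}, $G$ has type (b), $H$ maps onto $S_3$, and $w_0\geq4/3$. Thus $R<1/3$. So there is just one other node $e$, with $s_e=1$ and $n_e=4$. The element $h$ has order $3$, so $T_0^3$ fixes $[\rho]$. As $f^6=T_0^3T_e^6$, also $T_e^2$ fixes $[\rho]$. This contradicts $n_e=4$.

Assume now that $H$ is a $2$-group. Squares in $G$ have order at most $3$. By \eqref{eq_flip}, $\alpha^k=(\beta x)^2x^{-2}$ is a product of two commuting squares, so $\alpha^{2k}=1$. For a nodal tail this would give $s_{e'}/n_{e'}\geq1/2$. Hence the tail is smooth. Then $x^2$ centralizes $H$ and $h=(\alpha\beta x)^2x^{-2}$, so $h^2=1$ for the same reason.

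Let $\Sigma^\circ$ be the complement of the one-holed torus, with a base point on its boundary, and let $\rho^\circ$ be the restriction of $\rho$. The multitwist $\prod_{e\neq0}T_e^{s_e}$ conjugates $\rho^\circ$ by some $z\in G$. Glue two copies of the oriented surface $\Sigma^\circ$ along their boundaries. Since $h=h^{-1}$, the two copies of $\rho^\circ$ define a homomorphism $\tilde\rho$ in genus $2g-2$. The doubled multitwist conjugates $\tilde\rho$ by $z$.

Suppose that a twist $T_e^n$ in one copy conjugates $\tilde\rho$ by an element $u$. Then $u$ centralizes the monodromy of the other copy, which is the whole image of $\tilde\rho$. So $T_e^n$ fixes $\rho^\circ$, hence $\rho$, and $n_e$ divides $n$. The doubled multitwist is therefore a ghost of positive age at most $2R<1$. This contradicts $J_{2g-2,G}=\varnothing$.

\emph{Step 3. Case (ii).}
Apply Step 2 to the disc composed with $u\mapsto u^m$. It gives $\sum s_ew_e\geq1/m$, which is \eqref{eq_main}.

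\emph{Step 4. Case (iii).}
Let $0$ be the node attaching the tail where $\sigma$ has order $3$ or $6$. The automorphism multiplies $t_0$ by $\exp(2\pi is_0)$, and the modulus of the tail by the square of this number. As the age is $1/3$, we have $s_0\in\frac16+\frac12\Z$.

A power of $f$ induces an outer automorphism of order $3$ of the fundamental group of the one-holed torus. For suitable generators Proposition \ref{prop_three} applies, so $w_0\geq1$. Suppose that \eqref{eq_main} fails. Then $s_0=1/6$, $w_0<4$, no tail is flipped, and $R<1/2$, with $R$ as above.

Put the base point on the boundary of the one-holed torus and write $\rho\circ f=z\rho z^{-1}$. The element $z$ centralizes the monodromy of the adjacent component. It normalizes $H$, and it acts on $H/H'$ by an operator $t$ with $t^2-t+1=0$. So $t-1$ is invertible, and $H=H'[H,z]\subset G'$. In particular $H$ has no element of order $6$.

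If $H$ is abelian, it is a quotient of $\Z[t]/(t^2-t+1)$. Condition (O5), with $z^2$ as the conjugating element, excludes elements of order $4$. The case $H=\mmu_3^2$ is also excluded, since $z^2$ would act on it with order $3$, while the Sylow $3$-subgroups are abelian. By \eqref{eq_table} we get $w_0\geq4$, a contradiction.

So $H\subset G'$ is non-abelian, and $G$ has type (b) or (c). We have $z\notin N$. Indeed, otherwise $H=H'[H,z]$ would force first $H\subset N$ and then $H=1$. By (F2), $Z(z)$ is abelian. As $h\neq1$, the adjacent component must carry another node $e$.

In type (b), $H$ maps onto $\mmu_3$, so $w_0\geq5/2$. Also $R\geq1/4$. The left side of \eqref{eq_main} is then at least $\frac13+\frac5{12}+\frac14=1$.

In type (c), (F3) and $R<1/2$ show that $h_e$ has order $3$ or $6$. Let $\chi\colon G\to G/N\cong\Z/3$ be the quotient map. The character $\chi\circ\rho$ is trivial on the tail, so it is fixed by $\prod_{e\neq0}T_e^{s_e}$. By \eqref{eq_orth}, the sum of the $s_e$ with $\chi(h_e)\neq0$ is a positive multiple of $3$. Hence $R\geq3/6$, a contradiction.

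Proposition \ref{prop_crit} now gives the theorem.
\end{proof}

\subsection{The non-senior case}\label{sec_fail}
We use the following two results.

\begin{teo}[{\cite[Theorem A]{BBP}}]\label{teo_bbp}
Let $X$ be a projective klt variety with $K_X$ big. Then every irreducible component of the augmented base locus of $K_X$ is uniruled.
\end{teo}

\begin{teo}[{\cite[Corollary 1.4]{Far}}]\label{teo_far}
For $g\geq1250$, a uniruled subvariety of $\Mb_g$ which meets $\M_g$ has codimension at least $1+\lfloor(g-1)/1250\rfloor$.
\end{teo}

Put $m_0=\max(6251,2|G|)$, so that $g_0=64m_0$.

\begin{lemma}\label{lem_rat}
Let $\Gamma$ be a dual graph with at most five edges and with vertex genera $g_1,\dots,g_p$. Assume $g_i=2^{i-1}m_0$ for $i<p$, and $g_p\geq2^{p-1}m_0$. Then no uniruled subvariety of $\Mb_g$ contains the stratum $\M_\Gamma$.
\end{lemma}

\begin{proof}
Let $V$ be such a subvariety. Its general point has a dual graph $\Gamma'$ which is a contraction of $\Gamma$. The vertices of $\Gamma'$ have pairwise distinct genera $g_v\geq6251$. So taking normalized components defines morphisms $\M_{\Gamma'}\to\M_{g_v}$. The image of $V$ under each of them has codimension at most $5$. By Theorem \ref{teo_far} it is not uniruled.

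Hence the normalized components $C_v$ are constant along a general member of a covering family of rational curves in $V$. By the codimension bound, $C_v$ has no automorphisms and has gonality greater than $10$. The preimages of the nodes form a divisor of degree at most $10$ on $C_v$. It varies in a rational family, so it is constant. There are only finitely many ways to glue, so the rational curve is a point. This is a contradiction.
\end{proof}

\begin{teo}\label{teo_fail}
If $G$ is not senior and $g\geq g_0$, then $J_{g,G}\neq\varnothing$. Moreover, some pluricanonical form on the smooth locus of $\Rb_{g,G}$ has a pole on every desingularization.
\end{teo}

\begin{proof}
There is a junior diagram with at most five edges. If (O1) fails this is Lemma \ref{lem_obs}, and otherwise it holds for every junior diagram. Its graph $\Gamma$ has at most six vertices. So we can assign genera as in Lemma \ref{lem_rat}, with total genus $g$.

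By Proposition \ref{prop_diag}, some component $X$ of $\Rb_{g,G}$ contains an irreducible subvariety $Y\subset J_{g,G}$ dominating $\M_\Gamma$. The curve under a general point of $Y$ has no automorphisms. So the local group there consists of ghosts, and the point is non-canonical by the Reid--Tai criterion \cite{Reid}.

The variety $X$ has quotient singularities, hence is klt. It is finite over $\Mb_g$, which is of general type \cite{HM,EH}, so $K_X$ is big. By Theorem \ref{teo_bbp} and Lemma \ref{lem_rat}, $Y$ is not contained in the augmented base locus of $K_X$. So for suitable $q$ a global section generates the line bundle $qK_X$ at a general point of $Y$. This section has a pole along every divisor of negative discrepancy whose centre passes through that point.
\end{proof}

This completes the proof of Theorem A.

\begin{rmk}
If one of (O1)--(O5) fails, the diagram of Lemma \ref{lem_obs} has a vertex with $H_v=Z(1)=G$. Extension then fails on a component parametrizing \emph{connected} $G$-covers. By the proof of Proposition \ref{prop_nec}, this applies to every non-senior group except possibly those which miss type (c) only through a quarter diagram. In particular it applies to all non-solvable groups.
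\end{rmk}

\end{document}
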